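\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dis}{dis}

\begin{document}

\title{Almost equality in the logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative, dimension-free version of the Ohta--Takatsu rigidity theorem for the logarithmic Sobolev inequality under $\Ric_\infty\ge K>0$. If a density that is not nearly constant almost attains equality, then the manifold is close to a product with the $1$-dimensional Gaussian space, and the corresponding measure is close to a translate of the reference measure along that factor. The exponents are optimal. An almost splitting theorem for the spectral gap follows. We also extend the stability theorem of Dolbeault--Esteban--Figalli--Frank--Loss to all uniformly log-concave measures, with the constant $18$.
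\end{abstract}

\section{Introduction}

Once the equality cases of a geometric inequality are known, one asks what almost equality implies. Under a lower bound on $\Ric_\infty$ there is no compactness to rely on, and the natural goal is an estimate independent of the dimension.

Let $(M,g)$ be a connected, complete Riemannian manifold without boundary, of dimension $n\ge1$. Let $\omega=\e^{-\Psi}\,\mathrm{vol}_M$ be a probability measure, with $\Psi$ smooth and $\Ric_\infty:=\Ric_g+\Hess\Psi\ge K>0$. After rescaling $g$ we may take $K=1$. The \emph{logarithmic Sobolev inequality} says that the \emph{deficit}
\begin{equation}\label{LSI}
\delta(\rho):=\frac12\int_M\frac{|\nabla\rho|^2}{\rho}\,d\omega-\int_M\rho\log\rho\,d\omega
\end{equation}
is nonnegative. Here and below, a \emph{density} is a locally Lipschitz function $\rho\ge0$ with $\int\rho\,d\omega=1$ for which the first integral is finite.

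Ohta and Takatsu \cite{OT} proved that, if $\delta(\rho)=0$ for a nonconstant $\rho$, then $(M,\omega)$ is a product $(\R,\gamma)\times N$ and $\rho\omega$ is a translate of $\omega$ in the $\R$-direction. Here $\gamma$ is the standard Gaussian measure, and $\gamma_a$ will denote its translate with mean $a$. Han \cite{Han} extended their theorem to $\RCD(K,\infty)$-spaces. A quantitative version was asked for in \cite[\S4(D)]{OT}, and our main theorem provides one.

To measure how far a space is from a product, let $(N,d_N,\nu)$ be a metric space with a probability measure, and let $\Theta:\R\times N\to M$ push $\gamma\otimes\nu$ forward to $\omega$. We define the \emph{distortion} $\dis(\Theta)$ as the Hausdorff distance in $L^2(\gamma\otimes\nu)$ between
\[
\{F\circ\Theta : F\in\Lip_1(M)\}\qquad\text{and}\qquad\Lip_1(\R\times N).
\]
Here $\Lip_1$ is the set of $1$-Lipschitz functions, and $\R\times N$ carries the $\ell^2$-product distance. Isometries have zero distortion. This is an $L^2$-version of the quantity defining Gromov's observable distance \cite[Chapter~$3\frac12$]{Gr}. We write $\lambda_1\ge1$ for the spectral gap of $(M,g,\omega)$.

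\begin{theorem}[Main theorem]\label{main}
There is a universal constant $C$ with the following property. Let $(M,g,\omega)$ satisfy $\Ric_\infty\ge1$, let $\rho$ be a nonconstant density with $\delta(\rho)\le\delta$ for some $\delta\in(0,1]$, and put
\[
\varepsilon:=\frac{\delta}{\Var_\omega(\sqrt\rho)}+\delta\log\frac{\e}{\delta}.
\]
Then there are $a>0$, a subset $N\subset M$ with the restricted distance, a probability measure $\nu$ on $N$, and a map $\Theta:\R\times N\to M$ with $\Theta_\sharp(\gamma\otimes\nu)=\omega$, for which the following hold.
\begin{enumerate}[{\rm (i)}]
\item We have $\dis(\Theta)\le C\sqrt\varepsilon$. The curves $x\mapsto\Theta(x,y)$ move along minimal geodesics with speed at most $1$, and
\[
\int(1-|\partial_x\Theta|)\,d(\gamma\otimes\nu)\le C\varepsilon.
\]
Moreover, some $u\in\Lip_1(M)$ has $\Var_\omega(u)\ge1-C\varepsilon$, so that $1-\lambda_1^{-1}\le C\varepsilon$.

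\item In these coordinates, $\rho\omega$ is close to the translate $\gamma_a\otimes\nu$:
\[
\int\Big(\sqrt{\rho\circ\Theta}-\e^{ax/2-a^2/4}\Big)^2\,d(\gamma\otimes\nu)\le C\delta.
\]

\item There is $f\in\Lip_1(M)$ such that
\[
\int_M\Big(\sqrt\rho-\e^{af/2-a^2/4}\Big)^2\,d\omega\le C\delta.
\]
Outside a set of measure at most $C\delta$ for both $\gamma\otimes\nu$ and $\gamma_a\otimes\nu$, we have $\partial_x\Theta=|\partial_x\Theta|\,\nabla f\circ\Theta$.
\end{enumerate}
\end{theorem}

No bound on the dimension, on the entropy of $\rho$ or on $|\nabla\log\rho|$ is assumed. Both terms of $\varepsilon$ are needed, the exponent $1/2$ in (i) cannot be raised, and the order $\delta$ in (ii) is optimal (see \S\ref{ssc:opt}). In contrast to the equality case, we assert no curvature bound for $N$.

The closest earlier results are the following. On $\R^n$, Courtade and Fathi \cite{CF} showed that $\omega$ is $W_1$-close to a product with a Gaussian factor, with a constant depending on the Lipschitz constant of $\log\rho$. On $\RCD(1,\infty)$-spaces, Fathi and Violo \cite{FV} proved that the law of $\sqrt\rho$ is within $W_2$-distance $C\sqrt\delta$ of a lognormal law. For manifolds their estimate follows from (ii). Bertrand and Fathi \cite{BF} showed that a first eigenfunction has an almost Gaussian law when $\lambda_1$ is close to $1$, and left open whether the metric almost splits. The next corollary answers this for weighted manifolds.

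\begin{corollary}\label{cor}
If $\Ric_\infty\ge1$ and $\lambda_1<1+\eta$, then there are $(N,d_N,\nu)$ and a measure-preserving map $\Theta:\R\times N\to M$ with $\dis(\Theta)\le C\sqrt\eta$. For a sequence $(M_i,g_i,\omega_i)$ of arbitrary dimensions with $\Ric_\infty\ge1$, the following are equivalent.
\begin{enumerate}[{\rm (I)}]
\item There are densities $\rho_i$ with $\delta(\rho_i)\to0$ and $\liminf_i\Var_{\omega_i}(\sqrt{\rho_i})>0$.
\item $\lambda_1(M_i)\to1$.
\item There are measure-preserving maps $\Theta_i:\R\times N_i\to M_i$ with $\dis(\Theta_i)\to0$.
\end{enumerate}
\end{corollary}

On Euclidean spaces, $\rho$ is close to the exponential of a linear function. We call a probability measure $\e^{-V}dx$ on $\R^n$ \emph{$K$-uniformly log-concave} if $V-K|x|^2/2$ is convex, the value $+\infty$ being allowed.

\begin{theorem}[Euclidean case]\label{euc}
Let $\omega$ be $1$-uniformly log-concave on $\R^n$, and put $\rho^a:=\e^{\langle a,x\rangle}/\int\e^{\langle a,x\rangle}d\omega$. Then every density $\rho$ satisfies
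\[
\sup_{a\in\R^n}\int\sqrt{\rho\,\rho^a}\,d\omega\ge\e^{-9\delta(\rho)},
\qquad\text{and hence}\qquad
\inf_{a\in\R^n}\int(\sqrt\rho-\sqrt{\rho^a})^2\,d\omega\le18\,\delta(\rho).
\]
\end{theorem}

For the Gaussian measure, the second inequality with some dimension-free constant is due to Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}. Our proof does not use their theorem, and the first inequality remains informative for large deficits. For general $\omega$, Krist\'aly--P\^irvuceanu \cite{KP} and Machado--Ramos \cite{MR} bound the $L^1$-distance from $\rho\omega$ to the translates of $\omega$, the latter by $C_n\sqrt{\delta(\rho)}$. Their constants depend on $n$. The translates and the measures $\rho^a\omega$ coincide in the Gaussian case, but differ in general.

As in \cite{OT}, we use Klartag's needle decomposition associated with $\rho-1$; see \cite{CMM,MO} for earlier quantitative uses of needles. Two further arguments are required. The first selects a single translation length $a$ for all needles (\S\ref{ssc:slope}), and the second controls distances across needles (\S\ref{ssc:split}).

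Section~\ref{sc:prel} collects the tools, and Section~\ref{sc:proof} proves Theorem~\ref{main}. Section~\ref{sc:comp} contains the remaining proofs and the examples. We close with some problems in Section~\ref{sc:outro}.

\section{Preliminaries}\label{sc:prel}

We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$. The Riemannian distance is denoted by $d$, and matrices carry the Hilbert--Schmidt norm. Under $\Ric_\infty\ge1$, and for $1$-uniformly log-concave measures, we freely use the logarithmic Sobolev inequality and two of its consequences \cite{BGL}. These are the Poincar\'e inequality $\Var_\omega(F)\le\int|\nabla F|^2d\omega$, and the bound $\int\e^{tF}d\omega\le\e^{t^2/2}$ for $F\in\Lip_1$ of mean zero.

\subsection{Entropy and Hellinger distance}

Let $\mu,\mu'$ be probability measures with densities $\rho,\rho'$ with respect to a common measure. We denote the relative entropy by $H(\mu|\mu')$, and put $d_H(\mu,\mu'):=\|\sqrt\rho-\sqrt{\rho'}\|_{L^2}$. The distance $d_H$ does not increase under push-forwards. For every probability measure $\tau$, Jensen's inequality gives
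\begin{equation}\label{renyi}
d_H(\mu,\mu')^2\le-2\log\int\sqrt{\rho\rho'}\le H(\tau|\mu)+H(\tau|\mu').
\end{equation}
In particular $d_H(\mu,\mu')^2\le H(\mu|\mu')$. We also have
\begin{equation}\label{transfer}
\int F\,d\mu'\le2\int F\,d\mu+2d_H(\mu,\mu')^2\qquad\text{for }0\le F\le1.
\end{equation}

A density $\rho$ is called \emph{regular} if $\log\rho$ is bounded and Lipschitz. For every density $\rho$ there are regular densities $\rho_j$ such that
\begin{equation}\label{approx}
d_H(\rho_j\omega,\rho\omega)\to0,\qquad\limsup_{j\to\infty}\delta(\rho_j)\le\delta(\rho).
\end{equation}
Indeed, normalize $\chi_j^2\min\{\rho,j\}+1/j$, where the $\chi_j$ are compactly supported $(1/j)$-Lipschitz cut-off functions increasing to $1$. The square root of this function has gradient of norm at most $|\nabla\sqrt\rho|+\sqrt\rho/j$, and Fatou's lemma applies to the entropy.

\subsection{Heat semigroup}

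Let $\Delta$ be the weighted Laplacian and $P_t=\e^{t\Delta}$. Under $\Ric_\infty\ge1$ we have
\begin{equation}\label{grad}
|\nabla P_tF|\le\e^{-t}P_t|\nabla F|,\qquad(\e^{2t}-1)|\nabla P_tF|^2\le P_t(F^2)-(P_tF)^2,
\end{equation}
for bounded Lipschitz and for bounded measurable $F$, respectively \cite[Theorems~3.2.4, 4.7.2]{BGL}. For a regular density $\rho$, put $I_t:=\int|\nabla P_t\rho|^2/P_t\rho\,d\omega$. Then $\e^{2t}I_t$ is nonincreasing and $H(\rho\omega|\omega)=\int_0^\infty I_t\,dt$ \cite[Chapter~5]{BGL}. Finally, $C_c^\infty(M)$ is a core for $\Delta$, so the Bochner formula gives
\begin{equation}\label{bochner}
\int|\Hess\phi|^2\,d\omega\le\int\big((\Delta\phi)^2-|\nabla\phi|^2\big)\,d\omega
\end{equation}
for all smooth $\phi$ in the $L^2$-domain of $\Delta$.

\subsection{Optimal transport and needle decompositions}

Let $\pi$ be $K$-uniformly log-concave on $\R^n$, with $K>0$. Let $\mu=\e^h\pi$ and $\mu'$ be probability measures, with $h$ Lipschitz and $H(\mu'|\pi)<\infty$. If $T$ is the $W_2$-optimal map from $\mu$ to $\mu'$, then
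\begin{equation}\label{HWI}
H(\mu|\pi)-H(\mu'|\pi)\le\int\Big(\langle\nabla h,x-T(x)\rangle-\frac K2|x-T(x)|^2\Big)\,d\mu.
\end{equation}
This form of the HWI inequality goes back to \cite{OV,Co}. To see it, let $\mu_t$ be the $W_2$-geodesic from $\mu$ to $\mu'$. The $K$-convexity of the entropy \cite[Chapter~9]{AGS} gives
\[
\int h\,d\mu_t\le H(\mu_t|\pi)\le(1-t)H(\mu|\pi)+tH(\mu'|\pi)-\frac K2t(1-t)W_2(\mu,\mu')^2.
\]
The outer terms agree at $t=0$, and comparing their derivatives there yields \eqref{HWI}. We will also use the Talagrand inequality $KW_2(\mu,\pi)^2\le2H(\mu|\pi)$.

A \emph{transport ray} of $u\in\Lip_1(M)$ is a maximal set on which $|u(x)-u(y)|=d(x,y)$. It is a minimal geodesic, which we parametrize by the value of $u$. A point in its relative interior lies on no other transport ray. At such a point $u$ is differentiable, and $\nabla u$ is the unit tangent vector of the ray.

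\begin{theorem}[{Klartag \cite[Theorems~1.2, 1.4, 1.5]{Kl}}]\label{needle}
Assume $\Ric_\infty\ge1$, and let $w\in L^2(\omega)$ have mean zero. Then $\int uw\,d\omega$ attains its maximum over $u\in\Lip_1(M)$. For every maximizer $u$, there are a partition $L$ of $M$, a probability measure $\nu$ on $L$, and probability measures $\omega^\ell$ on the \emph{needles} $\ell\in L$, such that $\omega=\int_L\omega^\ell\,\nu(d\ell)$ and the following hold for $\nu$-almost every $\ell$.
\begin{enumerate}[{\rm (i)}]
\item $\int w\,d\omega^\ell=0$.
\item Either $\ell$ is a singleton, or it is the relative interior of a transport ray of $u$ and $\omega^\ell=\e^{-V_\ell}dr$ with $V_\ell$ smooth and $V_\ell''\ge1$.
\end{enumerate}
\end{theorem}

The theorem is stated in \cite{Kl} for $n\ge2$. For $n=1$ we have $M=\R$, and the nontrivial needles are the components of $\{r:\int_r^\infty w\,d\omega\ne0\}$. The objects constructed on needles below are defined through distribution functions, so they depend measurably on $\ell$.

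For almost every $\ell$ we also have
\begin{equation}\label{sign}
\int_{\{u>r\}}w\,d\omega^\ell\ge0\qquad\text{for all }r\in\R.
\end{equation}
Indeed, by (i), the measures $w_\pm\omega$ are concentrated on the nontrivial needles. By Kantorovich duality, a $W_1$-optimal coupling of $(w_-\omega,w_+\omega)$ is concentrated on pairs with $u(y)-u(x)=d(x,y)$. Almost every such pair therefore lies in a single needle. It follows that $\int_{A\cap\{u>r\}}w\,d\omega\ge0$ for every measurable union $A$ of needles. Taking $r$ rational gives \eqref{sign}.

\begin{lemma}\label{lm:HWI}
Let $\mu=\e^h\omega$ and $\mu'=\e^v\omega$ be probability measures with $h,v$ Lipschitz, and let $u$ be a maximizer for $w=\e^h-\e^v$. There is a map $T$ with $T_\sharp\mu=\mu'$, preserving each needle, such that $D(y):=u(y)-u(T(y))$ equals $d(y,T(y))$ and
\[
H(\mu|\omega)-H(\mu'|\omega)\le\int\Big(D\langle\nabla h,\nabla u\rangle-\frac{D^2}2\Big)\,d\mu.
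\]
\end{lemma}

\begin{proof}
The measures $\e^h\omega^\ell$ and $\e^v\omega^\ell$ have the same mass. On $\ell$, let $T$ be the monotone map from the first to the second. Then $D\ge0$ by \eqref{sign}. Apply \eqref{HWI} with $\pi=\omega^\ell$ to the normalized measures, multiply by their common mass, and integrate in $\nu$. The normalizing constants cancel in the difference of the entropies.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sc:proof}

By \eqref{approx}, we may replace $\rho$ with a regular density whose deficit is at most $2\delta$, whose Hellinger distance from $\rho$ is at most $\sqrt\delta$, and for which $\Var_\omega(\sqrt\rho)$ changes by at most a factor of $2$. We therefore assume that $\rho=\e^h$ is regular with $\delta(\rho)\le2\delta$, and put $\mu:=\rho\omega$.

\subsection{Selecting a slope}\label{ssc:slope}

The function $|\nabla h|$ need not be close to a constant in $L^2(\mu)$, since $\mu$ may contain a small piece lying very far away. We first show that it is close to a function of small energy, and then condition on a noisy observation of that function.

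\begin{lemma}\label{lm:psi}
There is a bounded Lipschitz function $\psi\ge0$ such that
\[
\int\big((|\nabla h|-\psi)^2+|\nabla\psi|^2\big)\,d\mu\le4\delta(\rho).
\]
\end{lemma}

\begin{proof}
Take $t$ with $\e^{2t}=2$, and put $Y:=\e^t|\nabla P_t\rho|/P_t\rho$ and $\psi:=P_tY$. By \eqref{grad} we have $YP_t\rho\le P_t|\nabla\rho|$. Thus $Y$ is bounded, $\psi$ is Lipschitz, and
\[
(|\nabla h|-\psi)^2+|\nabla\psi|^2\le|\nabla h|^2-2|\nabla h|P_tY+P_t(Y^2).
\]
By the symmetry of $P_t$, the $\mu$-integral of the right-hand side is
\[
I_0-2\int YP_t|\nabla\rho|\,d\omega+\int Y^2P_t\rho\,d\omega\le I_0-\int Y^2P_t\rho\,d\omega=I_0-\e^{2t}I_t.
\]
Since $\e^{2s}I_s$ is nonincreasing,
\[
\delta(\rho)=\int_0^\infty\e^{-2s}(I_0-\e^{2s}I_s)\,ds\ge\frac14(I_0-\e^{2t}I_t).\qedhere
\]
\end{proof}

The next lemma uses only the logarithmic Sobolev inequality, so it also applies in the setting of Theorem~\ref{euc}. Let $\psi:M\to\R^j$ be any Lipschitz map, and let $k$ be the standard Gaussian density on $\R^j$. Take independent random variables $X$ with law $\mu$ and $G$ with density $k$, and put $Z:=\psi(X)+G$. Then $Z$ has density $p(z)=\int k(z-\psi)\,d\mu$. The law of $X$ given $Z=z$ is $\mu_z=\rho_z\omega$, where
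\begin{equation}\label{hz}
\rho_z=\e^{h_z}:=\frac{k(z-\psi)}{p(z)}\rho,\qquad\nabla h_Z(X)=\nabla h(X)+\sum_iG_i\nabla\psi_i(X).
\end{equation}

\begin{lemma}\label{lm:cond}
Put $J:=\E H(\mu_Z|\mu)$ and $\alpha(z):=\int\psi\,d\mu_z$. Then
\begin{equation}\label{cond}
J+\E\,\delta(\rho_Z)=\delta(\rho)+\frac12\int|\nabla\psi|^2\,d\mu,\qquad\E|\psi(X)-\alpha(Z)|^2\le2J.
\end{equation}
Moreover, there is $c\in\R^j$ such that
\begin{equation}\label{weakP}
\int\min\{1,|\psi-c|^2\}\,d\mu\le6\delta(\rho)+3\int|\nabla\psi|^2\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hz},
\[
\E|\nabla h_Z(X)|^2=\int(|\nabla h|^2+|\nabla\psi|^2)\,d\mu,\qquad\E H(\mu_Z|\omega)=H(\mu|\omega)+J.
\]
This proves the identity. Next, $J=\E\log(k(G)/p(Z))$ and $\nabla\log(p/k)=\alpha$. The Gaussian logarithmic Sobolev inequality for $p/k$ therefore reads
\[
\frac12\E|\psi(X)|^2-J=\E\log\frac{p(Z)}{k(Z)}\le\frac12\E|\alpha(Z)|^2.
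\]
As $\alpha(Z)=\E[\psi(X)\,|\,Z]$, this is the inequality in \eqref{cond}. Finally, \eqref{renyi} and \eqref{transfer} give
\[
\E\int\min\{1,|\psi-\alpha(Z)|^2\}\,d\mu\le4J+2J,
\]
and \eqref{weakP} follows because $\delta(\rho_z)\ge0$.
\end{proof}

The identity in \eqref{cond} is an instance of the IMS localization formula, and the inequality also follows from the I-MMSE formula \cite{GSV}. In the Gaussian case, almost extremal measures were related to mixtures in \cite{ELS} by means of the F\"ollmer process.

\subsection{Decomposition into needles}

Apply Theorem~\ref{needle} to $w=\rho-1$, normalizing $u$ by $\int u\,d\omega=0$. Let $T$ and $D$ be given by Lemma~\ref{lm:HWI} with $\mu'=\omega$. Since $|\nabla u|=1$ wherever $D>0$, completing the square gives
\begin{equation}\label{align}
\int|\nabla h-D\nabla u|^2\,d\mu\le2\delta(\rho).
\end{equation}

On a nontrivial needle $\ell$, let $S_\ell$ be the increasing map from $\gamma$ to $u_\sharp\omega^\ell$. It is smooth, and $0<S_\ell'\le1$ by Caffarelli's contraction theorem \cite{Caf}. Let $\Theta(x,\ell)$ be the point of $\ell$ at which $u=S_\ell(x)$. On a singleton, let $\Theta(\cdot,\ell)$ be constant. Then $\Theta_\sharp(\gamma\otimes\nu)=\omega$. We identify each needle $\ell$ with its median $\Theta(0,\ell)$, and let $N\subset M$ be the set of medians.

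Put $q:=1-|\partial_x\Theta|$, so that $\partial_x\Theta=(1-q)\nabla u\circ\Theta$ almost everywhere. We regard $q$ also as a function on $M$, equal to $1$ on the singletons. The use of the defect of a contraction in stability problems is due to \cite{DF,CF}.

For almost every $\ell$, the function $\rho\circ\Theta(\cdot,\ell)$ is a probability density with respect to $\gamma$. Integrating its logarithmic Sobolev inequality in $\nu$, we find $2H(\mu|\omega)\le\int(1-q)^2|\nabla h|^2d\mu$. Hence
\begin{equation}\label{qh}
\int q|\nabla h|^2\,d\mu\le2\delta(\rho).
\end{equation}

Now apply Lemma~\ref{lm:cond} to the function $\psi$ of Lemma~\ref{lm:psi}, and put $a(z):=\alpha(z)+\sqrt\delta$. The two lemmas give
\[
J+\E\,\delta(\rho_Z)+\E\big(|\nabla h|(X)-a(Z)\big)^2\lesssim\delta.
\]
For $a\ge0$ we have, almost everywhere,
\[
|\nabla h-a\nabla u|\le2|\nabla h-D\nabla u|+\big||\nabla h|-a\big|,\qquad a^2q\le2q|\nabla h|^2+2(|\nabla h|-a)^2.
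\]
Together with \eqref{hz}, \eqref{align} and \eqref{qh}, these imply
\[
\E|\nabla h_Z(X)-a(Z)\nabla u(X)|^2+\E[a(Z)^2q(X)]\lesssim\delta.
\]
We can thus fix $z$ such that $a:=a(z)\ge\sqrt\delta$ and $\tilde\mu=\tilde\rho\omega=\e^{\tilde h}\omega:=\mu_z$ satisfy
\begin{equation}\label{good}
H(\tilde\mu|\mu)+\delta(\tilde\rho)+\int|\nabla\tilde h-a\nabla u|^2\,d\tilde\mu+a^2\int q\,d\tilde\mu\lesssim\delta.
\end{equation}
The density $\tilde\rho$ is regular because $\psi$ is bounded and Lipschitz.

\subsection{Analysis on needles}

The estimate \eqref{good} controls $q$ where $\tilde\mu$ lives, which may be far from the bulk of $\omega$. The following lemma carries this information back. Let $Q_t$ be the Ornstein--Uhlenbeck semigroup in the variable $x$.

\begin{lemma}\label{lm:OU}
On almost every needle, $Q_tq\le\e^{2t}q$ for all $t\ge0$.
\end{lemma}

\begin{proof}
This is clear for singletons. Otherwise write $S=S_\ell$, $V=V_\ell$ and $v=\log S'$. Then $V(S)-v-x^2/2$ is constant. Differentiating twice, we obtain
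\[
V'(S)S'=x+v',\qquad v''-xv'=V''(S)(S')^2+(v')^2-1\ge(S')^2-1.
\]
Since $q=1-\e^v$, it follows that
\[
q''-xq'=-S'\big(v''-xv'+(v')^2\big)\le S'(1+S')q\le2q.
\]
Along the Ornstein--Uhlenbeck process, $\e^{-2t}q$ is therefore a bounded supermartingale, which proves the claim.
\end{proof}

\subsection{Integration in needles}

Let $\hat\mu:=(\tilde\rho\circ\Theta)\,\gamma\otimes\nu$, and let $\tilde\nu$ be its marginal on $N$. Almost everywhere,
\[
|\partial_x(\tilde h\circ\Theta)-a|\le|\nabla\tilde h-a\nabla u|\circ\Theta+aq.
\]
The logarithmic Sobolev inequality for $\gamma_a$ on each line and \eqref{good} then give $H(\hat\mu|\gamma_a\otimes\tilde\nu)\lesssim\delta$. The marginal of $(\rho\circ\Theta)\,\gamma\otimes\nu$ on $N$ is $\nu$, so $d_H(\tilde\nu,\nu)\le d_H(\tilde\mu,\mu)\lesssim\sqrt\delta$. Hence
\begin{equation}\label{hat}
d_H(\hat\mu,\gamma_a\otimes\nu)^2\lesssim\delta.
\end{equation}
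Using $d_H(\tilde\mu,\mu)^2\lesssim\delta$ once more, we obtain Theorem~\ref{main}(ii). In particular,
\begin{equation}\label{vara}
\Var_\omega(\sqrt\rho)\lesssim\delta+(1-\e^{-a^2/4})\lesssim a^2.
\end{equation}

Put $\Lambda:=\log(\e/\delta)$ and $s:=\min\{a,\Lambda^{-1/2}\}\le1$, and write $s=\e^{-t}a$. By \eqref{transfer}, \eqref{hat}, Lemma~\ref{lm:OU} and \eqref{good},
\[
\int q\,d(\gamma_s\otimes\nu)=\int Q_tq\,d(\gamma_a\otimes\nu)\lesssim\e^{2t}\int q\,d\tilde\mu+\delta\lesssim\frac{\delta}{s^2}.
\]
On $\{x\ge-\sqrt{2\Lambda}\}$ we have $d\gamma/d\gamma_s\le\e^2$, and the complement of this set has $\gamma$-measure at most $\delta$. With \eqref{vara}, this yields
\begin{equation}\label{kappa}
\kappa:=\int q\,d(\gamma\otimes\nu)\lesssim\delta(a^{-2}+\Lambda)\lesssim\varepsilon.
\end{equation}
Gaussian integration by parts gives $\int x\,(u\circ\Theta)\,d(\gamma\otimes\nu)=1-\kappa$. Since $\Var_\omega(u)\le1$, we deduce
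\begin{equation}\label{varu}
\Var_\omega(u)\ge(1-\kappa)^2\ge1-2\kappa,\qquad\int(u\circ\Theta-x)^2\,d(\gamma\otimes\nu)\le2\kappa.
\end{equation}
This proves all of Theorem~\ref{main}(i) except the bound on $\dis(\Theta)$.

\subsection{A Lipschitz potential}

We next prove (iii). By the Arzel\`a--Ascoli theorem and dominated convergence, the functional $v\mapsto\int v\,d\tilde\mu-\log\int\e^v\,d\omega$ has a maximizer $v$ among the $a$-Lipschitz functions. Normalize it so that $\mu':=\e^v\omega$ is a probability measure. Differentiating along segments issuing from $v$ shows that $v/a$ is a maximizer in Theorem~\ref{needle} for $w=\tilde\rho-\e^v$. Let $D'\ge0$ be the corresponding displacement in Lemma~\ref{lm:HWI}. Then
\begin{align}
H(\tilde\mu|\mu')&=H(\tilde\mu|\omega)-H(\mu'|\omega)-\int v\,d(\tilde\mu-\mu')\notag\\
&\le\int\Big(D'(|\nabla\tilde h|-a)-\frac{(D')^2}2\Big)\,d\tilde\mu\le\frac12\int(|\nabla\tilde h|-a)_+^2\,d\tilde\mu\lesssim\delta,\label{lip}
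\end{align}
where the last step uses \eqref{good}.

On the other hand, apply \eqref{weakP} to the measure $\tilde\mu$ and the function $\tilde h-au$. By \eqref{good}, there is $c\in\R$ with
\begin{equation}\label{hu}
\int\min\{1,(\tilde h-au-c)^2\}\,d\tilde\mu\lesssim\delta.
\end{equation}
Define $f\in\Lip_1(M)$ and $B\subset M$ by
\[
af-\frac{a^2}2:=\min\{au+c,\,v+2\},\qquad B:=\{|\tilde h-au-c|\le1,\ |\tilde h-v|\le1\}.
\]
Where $|\tilde h-v|>1$, we have $\tilde\rho\lesssim(\sqrt{\tilde\rho}-\e^{v/2})^2$. Thus \eqref{lip} and \eqref{hu} give $\tilde\mu(B^c)\lesssim\delta$. By \eqref{transfer}, the same bound holds for $\mu(B^c)$ and $\mu'(B^c)$. On $B$ the minimum above equals $au+c$, and therefore
\[
\int\big(\sqrt{\tilde\rho}-\e^{af/2-a^2/4}\big)^2d\omega\lesssim\int_B(\tilde h-au-c)^2\,d\tilde\mu+\tilde\mu(B^c)+\mu'(B^c)\lesssim\delta.
\]
Since $d_H(\tilde\mu,\mu)^2\lesssim\delta$, this gives the estimate in (iii).

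Put $c':=c/a+a/2$ and $B':=\{f=u+c'\}\supset B$. We have $f\le u+c'$ everywhere, while for $y\in B$
\[
f(T(y))\ge f(y)-D(y)=u(T(y))+c'.
\]
Hence $T(B)\subset B'$, and both $\omega$ and $\mu$ give mass $\lesssim\delta$ to $M\setminus B'$. By (ii) and \eqref{transfer}, so does $\Theta_\sharp(\gamma_a\otimes\nu)$. As $\nabla f=\nabla u$ almost everywhere on $B'$, the proof of (iii) is complete.

\subsection{Almost splitting}\label{ssc:split}

In view of \eqref{kappa}, it remains to prove that $\dis(\Theta)\lesssim\sqrt\kappa$.

We first replace $u$ with the smooth function $\phi:=\e P_1u$. The spectral measure $E$ of $u$ for $-\Delta$ is supported in $[1,\infty)$, and $\int(\lambda-1)\,dE\le2\kappa$ by \eqref{varu}. For $\lambda\ge1$,
\[
\lambda(\lambda-1)\e^{2-2\lambda}\le\lambda-1,\qquad\lambda(1-\e^{1-\lambda})^2\le2(\lambda-1).
\]
Together with \eqref{bochner}, these show that $\Hess\phi$, $\nabla(\phi-u)$ and $\phi-u$ have squared $L^2(\omega)$-norms at most $4\kappa$. Using \eqref{varu} and $|\partial_x\Theta-\nabla u\circ\Theta|\le q$, we arrive at
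\begin{equation}\label{phi}
\int|\Hess\phi|^2\,d\omega+\int\big(|\partial_x\Theta-\nabla\phi\circ\Theta|^2+(\phi\circ\Theta-x)^2\big)\,d(\gamma\otimes\nu)\lesssim\kappa.
\end{equation}

We work on $\bar M:=M\times\R$ with $\bar\omega:=\omega\otimes\gamma$, which also satisfies $\Ric_\infty\ge1$. Let $\xi,\ell,s$ be independent random variables, where $\xi$ has law $\gamma$, $\ell$ has law $\nu$, and $s$ is uniform on $[-1,1]$. Fix $w=w(\xi,\ell)$ with $\E w=0$ and $\E w^2\le1$. For a random point $X$ of $\bar M$ with finite second moment, put
\[
\Phi(X):=\sup_{F\in\Lip_1(\bar M)}\E[wF(X)].
\]
Clearly
\begin{equation}\label{PhiLip}
|\Phi(X)-\Phi(X')|^2\le\E\,d(X,X')^2.
\end{equation}
Every $1$-Lipschitz function on $N\times\R$ extends to one on $\bar M$. Hence $\Phi(\Theta(\xi,\ell),0)$ and $\Phi(\Theta(0,\ell),\xi)$ are the values at $w$ of the support functions of the two sets defining $\dis(\Theta)$. These sets are convex and invariant under adding constants. By the Hahn--Banach theorem, it suffices to show that
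\begin{equation}\label{goal}
\big|\Phi(\Theta(\xi,\ell),0)-\Phi(\Theta(0,\ell),\xi)\big|\lesssim\sqrt\kappa.
\end{equation}
We will deform one random point into the other, using the following lemma.

\begin{lemma}\label{lm:move}
Let $X_t$ be a random $C^1$-curve in $\bar M$ whose speed is bounded by a square integrable random variable. Suppose that the Lipschitz function $t\mapsto\Phi(X_t)$ is differentiable at $t$, and that the law of $X_t$ is at most $A\bar\omega$. Let $b$ be a locally Lipschitz vector field and $\beta\ge0$ a continuous function, both in $L^2(\bar\omega)$. Assume that $\langle b,\dot\eta\rangle'\ge-\beta\circ\eta$ almost everywhere along each unit speed geodesic $\eta$. Then
\[
-\frac d{dt}\Phi(X_t)\le\big(\E|\dot X_t-b(X_t)|^2\big)^{1/2}+\sqrt A\,\|\beta\|_{L^2(\bar\omega)}.
\]
If $|\langle b,\dot\eta\rangle'|\le\beta\circ\eta$, then the same bound holds for $|\frac d{dt}\Phi(X_t)|$.
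\end{lemma}

\begin{proof}
Since $|\E[wF(X_t)]|\le\sqrt A\|F\|_{L^2(\bar\omega)}$, there is $\bar w$ of mean zero with $\|\bar w\|_{L^2(\bar\omega)}\le\sqrt A$ such that $\E[wF(X_t)]=\int F\bar w\,d\bar\omega$ for all $F\in L^2(\bar\omega)$. Let $F\in\Lip_1(\bar M)$ maximize this integral. The function $\tau\mapsto\Phi(X_\tau)-\E[wF(X_\tau)]$ has a minimum at $t$, and $F$ is almost surely differentiable at $X_t$. Hence
\[
\frac d{dt}\Phi(X_t)=\E\big[w\langle\nabla F(X_t),\dot X_t\rangle\big]\ge\int\bar w\langle\nabla F,b\rangle\,d\bar\omega-\big(\E|\dot X_t-b(X_t)|^2\big)^{1/2}.
\]

Apply Theorem~\ref{needle} on $\bar M$ to $\bar w$ and $F$. Singletons do not contribute to the last integral. On a nontrivial needle with measure $\pi$, let $\zeta$ be a primitive of $\beta$. Since $\nabla F$ is the unit tangent vector, $\langle\nabla F,b\rangle+\zeta$ is nondecreasing. Its integral against $\bar w\pi$ is thus nonnegative, by \eqref{sign} and $\int\bar w\,d\pi=0$. The Poincar\'e inequality for $\pi$ now gives
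\[
\int\bar w\langle\nabla F,b\rangle\,d\pi\ge-\int\bar w\zeta\,d\pi\ge-\|\bar w\|_{L^2(\pi)}\|\beta\|_{L^2(\pi)}.
\]
Integrating over the needles and using the Cauchy--Schwarz inequality proves the first assertion. For the second, apply the first also to the reversed curve and $-b$.
\end{proof}

\emph{Step 1: rotation.} Put $x_\theta:=\xi\cos\theta-s\sin\theta$, $r_\theta:=\xi\sin\theta+s\cos\theta$ and $X_\theta:=(\Theta(x_\theta,\ell),r_\theta)$. By the rotation invariance of $\gamma\otimes\gamma$, the law of $(x_\theta,\ell,r_\theta)$ is at most $C\gamma\otimes\nu\otimes\gamma$. We compare $\dot X_\theta=(-r_\theta\partial_x\Theta,x_\theta)$ with the vector field
\[
b(y,r):=(-r\nabla\phi(y),\phi(y)).
\]
The symmetric part of $\nabla b$ is $-r\Hess\phi$, so we can take $\beta=|r||\Hess\phi|$. Lemma~\ref{lm:move} and \eqref{phi} give $|\frac d{d\theta}\Phi(X_\theta)|\lesssim\sqrt\kappa$. We integrate over $[0,\pi/2]$. Since $s$ is symmetric and independent of $(\xi,\ell)$, the result is
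\begin{equation}\label{step1}
\big|\Phi(\Theta(\xi,\ell),0)-\Phi(\Theta(s,\ell),\xi)\big|\lesssim\sqrt\kappa.
\end{equation}

\emph{Step 2: centering at a zero of $\phi$.} Put
\[
R_\ell(x):=\phi(\Theta(x,\ell))-x,\qquad\kappa_\ell:=\int_{-2}^2\big(R_\ell^2+(R_\ell')^2\big)\,dx.
\]
Since $|R_\ell'|\le|\nabla\phi\circ\Theta-\partial_x\Theta|+2q$, we have $\E\kappa_\ell\lesssim\kappa$. Moreover $R_\ell^2\le2\kappa_\ell$ on $[-2,2]$. If $\kappa_\ell<1/2$, then $\phi(\Theta(\cdot,\ell))$ has a zero in $[-1,1]$, and we let $c_\ell$ be the smallest one. Otherwise we put $c_\ell:=0$. In both cases $c_\ell^2\le2\kappa_\ell$.

For $\sigma\ge0$ and $|r|+\sigma\le1$, set
\[
X_{\sigma,r}:=(\Theta(c_\ell+r+\sigma s,\ell),\xi),\qquad\Phi_{\sigma,r}:=\Phi(X_{\sigma,r}).
\]
By \eqref{PhiLip}, \eqref{step1} and $\E c_\ell^2\lesssim\kappa$, our goal \eqref{goal} reduces to
\begin{equation}\label{goal2}
|\Phi_{1,0}-\Phi_{0,0}|\lesssim\sqrt\kappa.
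\end{equation}
For $\sigma>0$, the law of $(c_\ell+r+\sigma s,\ell,\xi)$ is at most $(C/\sigma)\gamma\otimes\nu\otimes\gamma$. We may therefore use Lemma~\ref{lm:move} with $A=C/\sigma$.

\emph{Step 3: thickening.} Apply Lemma~\ref{lm:move} in the variable $r$, with $b=(\nabla\phi,0)$ and $\beta=|\Hess\phi|$. By \eqref{phi}, we get $|\partial_r\Phi_{\sigma,r}|\lesssim\sqrt{\kappa/\sigma}$. The law of $2\sigma s$ is the average of the laws of $\sigma s+\sigma$ and $\sigma s-\sigma$, and $w$ does not depend on $s$. Hence, for $0<\sigma\le1/2$,
\[
\Phi_{2\sigma,0}\le\frac12(\Phi_{\sigma,\sigma}+\Phi_{\sigma,-\sigma})\le\Phi_{\sigma,0}+C\sqrt{\kappa\sigma}.
\]
Summing over $\sigma=2^{-i}$, $i\ge1$, and using \eqref{PhiLip}, we obtain $\Phi_{1,0}-\Phi_{0,0}\lesssim\sqrt\kappa$.

\emph{Step 4: contraction.} Let $\chi(t):=\max\{-1,\min\{t,1\}\}$ and $b:=(\chi(\phi/\sigma)\nabla\phi,0)$. Since $\chi$ is nondecreasing, $\langle b,\dot\eta\rangle'\ge-|\Hess\phi|$ along unit speed geodesics. At the point $\Theta(c_\ell+\sigma s,\ell)$ we have
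\[
|\partial_\sigma X_{\sigma,0}-b(X_{\sigma,0})|\le|\partial_x\Theta-\nabla\phi|+|s-\chi(\phi/\sigma)|.
\]
If $\kappa_\ell<1/2$, then the choice of $c_\ell$ gives
\[
|s-\chi(\phi/\sigma)|\le\frac{|\phi-\sigma s|}{\sigma}=\frac{|R_\ell(c_\ell+\sigma s)-R_\ell(c_\ell)|}{\sigma}\le\sqrt{\frac{\kappa_\ell}\sigma}.
\]
Otherwise $|s-\chi(\phi/\sigma)|^2\le4\le8\kappa_\ell/\sigma$. Thus Lemma~\ref{lm:move} and \eqref{phi} show that $-\partial_\sigma\Phi_{\sigma,0}\lesssim\sqrt{\kappa/\sigma}$. Integrating over $(0,1)$, we obtain $\Phi_{0,0}-\Phi_{1,0}\lesssim\sqrt\kappa$.

This proves \eqref{goal2}, and with it Theorem~\ref{main}.

\section{Consequences and complements}\label{sc:comp}

\subsection{Proof of Corollary~\ref{cor}}\label{ssc:cor}

Suppose that $\lambda_1<1+\eta$. Choose a bounded Lipschitz function $F$ with mean $0$, variance $1$ and $\int|\nabla F|^2d\omega<1+\eta$. For small $t>0$, the density $\rho_t:=(1+tF)^2/(1+t^2)$ satisfies
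\[
\delta(\rho_t)=2t^2\Big(\int|\nabla F|^2d\omega-1\Big)+O(t^3)\le2\eta t^2,\qquad\Var_\omega(\sqrt{\rho_t})=\frac{t^2}{1+t^2}.
\]
With $\delta=2\eta t^2$, we have $\varepsilon\to2\eta$ as $t\to0$. Hence Theorem~\ref{main}(i) holds with $\varepsilon\le3\eta$. This proves the first assertion and (II)$\Rightarrow$(III).

The implication (I)$\Rightarrow$(II) is immediate from Theorem~\ref{main}(i). Assume (III), and take $F_i\in\Lip_1(M_i)$ with $\|F_i\circ\Theta_i-x\|_{L^2}\to0$. The laws of $F_i$ converge to $\gamma$ and have uniformly bounded exponential moments. Hence $\rho_i:=\e^{F_i}/\int\e^{F_i}d\omega_i$ satisfies $H(\rho_i\omega_i|\omega_i)\to1/2$ and $\Var_{\omega_i}(\sqrt{\rho_i})\to1-\e^{-1/4}$. Since $|\nabla\log\rho_i|\le1$, we obtain (I).

\subsection{Proof of Theorem~\ref{euc}}

By \eqref{approx}, we may assume that $\rho=\e^h$ is regular. Put $\mu:=\rho\omega$ and $\delta:=\delta(\rho)$. We first prove a vector-valued counterpart of Lemma~\ref{lm:psi}: there is a bounded Lipschitz map $\psi:\R^n\to\R^n$ such that
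\begin{equation}\label{vec}
\int\big(|\nabla h-\psi|^2+|\nabla\psi|^2\big)\,d\mu\le6\delta.
\end{equation}

For $y\in\R^n$, let $\mu^y$ and $\omega^y$ be the normalizations of $k(y-\cdot)\mu$ and $k(y-\cdot)\omega$. Then $\omega^y$ is $2$-uniformly log-concave, and $d\mu^y/d\omega^y$ is proportional to $\e^h$. Let $x-v(x)$ be the optimal map from $\mu^y$ to $\omega^y$, and put
\[
m(y):=\int v\,d\mu^y=\int x\,d\mu^y-\int x\,d\omega^y=\nabla\log\frac{\mu*k}{\omega*k}(y).
\]
The Talagrand inequality and \eqref{HWI} give
\[
\int|v|^2\,d\mu^y\le H(\mu^y|\omega^y)\le\int\big(\langle\nabla h,v\rangle-|v|^2\big)\,d\mu^y.
\]
In particular, $\int(\langle\nabla h,v\rangle-2|v|^2)\,d\mu^y\ge0$ and $2|m|\le\|\nabla h\|_\infty$. It follows that
\begin{align*}
\frac12\int|\nabla h|^2d\mu^y-H(\mu^y|\omega^y)-|m(y)|^2
&\ge\int\Big(\frac12|\nabla h-2v|^2+|v-m(y)|^2\Big)\,d\mu^y\\
&\ge\frac16\int|\nabla h-2m(y)|^2\,d\mu^y.
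\end{align*}

We average this inequality over $y=Y:=X+G$, where $X$ has law $\mu$ and $G$ is an independent standard Gaussian vector. The map $(x,x')\mapsto x+x'$ is $\sqrt2$-Lipschitz, so the logarithmic Sobolev inequality on the product space gives $H(\mu*k|\omega*k)\le\E|m(Y)|^2$. By the chain rule for entropy,
\[
H(\mu|\omega)=H(\mu*k|\omega*k)+\E H(\mu^Y|\omega^Y)\le\E|m(Y)|^2+\E H(\mu^Y|\omega^Y).
\]
Hence $\E|\nabla h(X)-2m(X+G)|^2\le6\delta$. Define $\psi(x):=2\E\,m(x+G)$. Then $\partial_i\psi(x)=2\E[G_i\,m(x+G)]$, and Bessel's inequality gives
\[
|\nabla h(x)-\psi(x)|^2+|\nabla\psi(x)|^2\le\E|\nabla h(x)-2m(x+G)|^2.
\]
This proves \eqref{vec}.

Now apply Lemma~\ref{lm:cond} to $\psi$. We get $J\le4\delta$ and $\E|\psi(X)-\alpha(Z)|^2\le8\delta$. By \eqref{hz} and \eqref{vec}, we also have $\E|\nabla h_Z(X)-\psi(X)|^2\le6\delta$. Every measure $\rho^a\omega$ is $1$-uniformly log-concave, and its logarithmic Sobolev inequality yields
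\[
\E H(\mu_Z|\rho^{\alpha(Z)}\omega)\le\frac12\E|\nabla h_Z(X)-\alpha(Z)|^2\le\frac12(\sqrt6+\sqrt8)^2\delta\le14\delta.
\]
Thus $H(\mu_z|\mu)+H(\mu_z|\rho^{\alpha(z)}\omega)\le18\delta$ for some $z$. The theorem follows from \eqref{renyi} with $\tau=\mu_z$.

\subsection{Optimality}\label{ssc:opt}

All the examples are on $M=\R$. In (b) and (c), $R$ is large and $p:=\gamma((R,\infty))$. There we condition $\gamma$ on a closed interval. This stands for its smooth approximations $c_j\e^{-jU}\gamma$ with $j$ large, where $U\ge0$ is smooth, convex and vanishes exactly on the interval. The integrals involved converge as $j\to\infty$.

\begin{enumerate}[(a)]
\item \emph{The first term of $\varepsilon$.} Let $\omega$ be Gaussian with variance $(1+\eta)^{-1}$, where $0<\eta\le1$, and let $\rho\propto\e^{tx}$. Then $\delta:=\delta(\rho)=t^2\eta/(2+2\eta)$. As $t\to0$, the first term of $\varepsilon$ tends to $2\eta$ and the second to $0$, while $1-\lambda_1^{-1}\ge\eta/2$.

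\item \emph{The second term of $\varepsilon$.} Condition $\gamma$ on $[-R,\infty)$, and let $\rho\propto\e^x$. Direct computation gives
\[
\delta(\rho)\le-\log(1-p)<2p=:\delta,\qquad\Var_\omega(x)<1-R^2p,
\]
and $\Var_\omega(\sqrt\rho)\to1-\e^{-1/4}$ as $R\to\infty$. No $1$-Lipschitz function on $\R$ has larger variance than $x$. The argument of \S\ref{ssc:cor} therefore shows that $1-\lambda_1^{-1}\gtrsim R^2p\gtrsim\delta\log(\e/\delta)$.

\item \emph{The exponent $1/2$.} Condition $\gamma$ on $[-R,R]$. Testing with $x$ gives $\lambda_1-1\lesssim R^2p$, so by \S\ref{ssc:cor} there is a density with $\varepsilon\lesssim R^2p$. A $1$-Lipschitz function on $[-R,R]$ takes values in an interval of length $2R$. Hence every $\Theta$ satisfies
\[
\dis(\Theta)^2\gtrsim\int_R^\infty(x-R)^2\,d\gamma\gtrsim\frac p{R^2}.
\]
Since $R^2$ is of order $\log(1/p)$, no bound $\dis(\Theta)\le C\varepsilon^\theta$ with $\theta>1/2$ can hold. The same applies to Corollary~\ref{cor}.

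\item \emph{The order $\delta$ in Theorem~\ref{main}{\rm(ii)} and Theorem~\ref{euc}.} Let $\omega=\gamma$ and $\sqrt\rho\propto1+t(x^2-1)$, with $t\downarrow0$. Then $\delta(\rho)=O(t^2)$, $\Var_\gamma(\sqrt\rho)\sim2t^2$ and $\sqrt\rho\ge1-2t$. If the integral in (ii) were $o(t^2)$, comparing variances would give $a\sim2\sqrt2\,t$. But then $\e^{ax/2-a^2/4}<1-3t$ on a set of measure bounded away from zero, a contradiction.
\end{enumerate}

\section{Further problems}\label{sc:outro}

\begin{enumerate}[(A)]
\item Do Theorem~\ref{main} and Corollary~\ref{cor} hold on $\RCD(1,\infty)$-spaces, where rigidity is known by \cite{Han}? The argument of \S\ref{ssc:slope} uses only semigroup estimates, but the rest of the proof relies on Theorem~\ref{needle}.

\item In the equality case, the factor $N$ again satisfies $\Ric_\infty\ge1$. Our $N$ is only a metric space with a measure. Can it be replaced with an $\RCD(K',\infty)$-space, where $K'\to1$ as $\varepsilon\to0$?

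\item We have not optimized the constants in Theorem~\ref{euc}. It would be interesting to know the best ones, and whether the Gaussian measure is the worst case.
\end{enumerate}

{\small
\begin{thebibliography}{DEFFL}

\bibitem[AGS]{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, Gradient flows in metric spaces and in the space of probability measures. Second edition, Birkh\"auser, 2008.

\bibitem[BGL]{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, Analysis and geometry of Markov diffusion operators. Springer, 2014.

\bibitem[BF]{BF} J.~Bertrand and M.~Fathi, Stability of eigenvalues and observable diameter in $\RCD(1,\infty)$ spaces. arXiv:2107.05324.

\bibitem[Ca]{Caf} L.~A.~Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities. Comm.\ Math.\ Phys.\ {\bf 214} (2000).

\bibitem[CMM]{CMM} F.~Cavalletti, F.~Maggi and A.~Mondino, Quantitative isoperimetry \`a la Levy--Gromov. Comm.\ Pure Appl.\ Math.\ {\bf 72} (2019).

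\bibitem[Co]{Co} D.~Cordero-Erausquin, Some applications of mass transport to Gaussian-type inequalities. Arch.\ Ration.\ Mech.\ Anal.\ {\bf 161} (2002).

\bibitem[CF]{CF} T.~A.~Courtade and M.~Fathi, Stability of the Bakry--\'Emery theorem on $\R^n$. J.\ Funct.\ Anal.\ {\bf 279} (2020).

\bibitem[DF]{DF} G.~De Philippis and A.~Figalli, Rigidity and stability of Caffarelli's log-concave perturbation theorem. Nonlinear Anal.\ {\bf 154} (2017).

\bibitem[DEFFL]{DEFFL} J.~Dolbeault, M.~J.~Esteban, A.~Figalli, R.~L.~Frank and M.~Loss, Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence. Camb.\ J.\ Math.\ {\bf 13} (2025).

\bibitem[ELS]{ELS} R.~Eldan, J.~Lehec and Y.~Shenfeld, Stability of the logarithmic Sobolev inequality via the F\"ollmer process. Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.\ {\bf 56} (2020).

\bibitem[FV]{FV} M.~Fathi and I.~Y.~Violo, Quantitative stability in distribution for the Sobolev inequality under curvature dimension condition. arXiv:2607.05304.

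\bibitem[Gr]{Gr} M.~Gromov, Metric structures for Riemannian and non-Riemannian spaces. Birkh\"auser, 1999.

\bibitem[GSV]{GSV} D.~Guo, S.~Shamai and S.~Verd\'u, Mutual information and minimum mean-square error in Gaussian channels. IEEE Trans.\ Inform.\ Theory {\bf 51} (2005).

\bibitem[Ha]{Han} B.-X.~Han, Rigidity of some functional inequalities on RCD spaces. J.\ Math.\ Pures Appl.\ {\bf 145} (2021).

\bibitem[Kl]{Kl} B.~Klartag, Needle decompositions in Riemannian geometry. Mem.\ Amer.\ Math.\ Soc.\ {\bf 249} (2017).

\bibitem[KP]{KP} A.~Krist\'aly and A.~P\^irvuceanu, Quantitative stability for Bakry--\'Emery log-Sobolev and Talagrand inequalities. arXiv:2608.07996.

\bibitem[MR]{MR} J.~M.~Machado and J.~P.~G.~Ramos, A height transportation approach to the quantitative Pr\'ekopa--Leindler inequality. arXiv:2611.03295.

\bibitem[MO]{MO} C.~H.~Mai and S.~Ohta, Quantitative estimates for the Bakry--Ledoux isoperimetric inequality. arXiv:1910.13686.

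\bibitem[OT]{OT} S.~Ohta and A.~Takatsu, Equality in the logarithmic Sobolev inequality. arXiv:1904.09400.

\bibitem[OV]{OV} F.~Otto and C.~Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. J.\ Funct.\ Anal.\ {\bf 173} (2000).

\end{thebibliography}
}

\end{document}
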